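\documentclass[11pt, leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\D{\mathrm{d}}
\def\I{\mathrm{I}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\rO{\mathrm{O}}
\def\diag{\operatorname{diag}}
\def\dist{\operatorname{dist}}
\def\oni{\frac{\rO(2n+1-k,k)}{\rO(n+1)\times\rO(n-k,k)}}
\def\onm{\frac{\rO(2n+m-k,k)}{\rO(n+m)\times\rO(n-k,k)}}
\def\ik{isothermic$_k$}

\begin{document}

\title[Combescure transforms and isothermic tori]
{Isothermic Hypersurfaces: Combescure Transforms and Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hypersurface in $\R^{n+1}$ is \ik\ if it has line of curvature co-ordinates in which the metric $\sum u_i^2\D x_i^2$ satisfies $\sum\epsilon_iu_i^2=0$, where exactly $k$ of the signs $\epsilon_i$ are negative. Donaldson and Terng showed that $n-1$ independent such hypersurfaces, related by Combescure transforms, determine a solution of the $\oni$-system. We show that one hypersurface is enough, and that the same holds in any co-dimension. Hence every \ik\ hypersurface with simply connected domain belongs to a Combescure sequence over each relatively compact subdomain. For all $n\geq3$ and all $k$ we give a complete example for which this fails on the whole domain, and for tori with $k=1$ we determine exactly when it fails. Finally, we construct a real analytic \ik\ immersion of the $n$-torus in $\R^{n+1}$ for every $n$ and $k$. It is an embedding when $n/6\leq k\leq 5n/6$.
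\end{abstract}

\maketitle

\section{Introduction}

A surface in $\R^3$ with conformal line of curvature co-ordinates is called \emph{isothermic}. Every simply connected isothermic surface has a Christoffel dual, a second isothermic immersion of the same domain with parallel principal directions. The two surfaces are encoded by one solution of a soliton equation, which accounts for their large supply of transforms \cite{CGS,BDPT,Bu}. Burstall \cite{Bu} raised the problem of extending this theory to higher dimensions. Tojeiro \cite{To} studied one extension. This paper concerns the extension due to Donaldson and Terng \cite{DT}.

Fix $1\leq k\leq n-1$ and $J=\diag(\epsilon_1,\ldots,\epsilon_n)$, where $k$ of the $\epsilon_i$ equal $-1$ and the others equal $1$. Write $(a,b)_k=a^TJb$. The order of the signs is immaterial, and replacing $J$ by $-J$ interchanges $k$ and $n-k$. Throughout, $\Omega\subset\R^n$ is open, connected and simply connected.

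A smooth map $f:\Omega\to\R^{n+m}$ is a \emph{principal net} if $f_{x_i}=u_ie_i$, where $e_1,\ldots,e_n$ are orthonormal and the $u_i$ have no zeros, and if $f_{x_ix_j}$ lies in the span of $e_i,e_j$ for $i\neq j$. For $m=0$ this is an orthogonal co-ordinate system. For $m\geq1$ it is a submanifold with flat normal bundle in line of curvature co-ordinates. The vector $u=(u_1,\ldots,u_n)^T$ is the \emph{metric field}, and $f$ is \emph{\ik} if the Guichard condition $(u,u)_k=0$ holds.

\begin{definition}
A \emph{partner} of an \ik\ net $f$ is an immersion $\tilde f:\Omega\to\R^{n+m}$ with $\tilde f_{x_i}=v_ie_i$ and $(v,v)_k=0$. Thus it is a Combescure transform of $f$ that is \ik\ with the same co-ordinates and signs. A \emph{Combescure sequence} consists of $n$ mutual partners whose metric fields $v$ are linearly independent at each point.
\end{definition}

The main theorem of \cite{DT} matches Combescure sequences of hypersurfaces with solutions of the $\oni$-system together with a null basis. It is also shown there that $n-1$ independent partners suffice to produce a solution. When $n\geq3$, this does not say whether a given \ik\ hypersurface comes from a solution. Moreover, as is pointed out in \cite{DT}, the hypersurfaces built from a global solution can be singular. We address both issues by proving the following.
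\begin{enumerate}
\item Every \ik\ net, in any co-dimension $m\geq0$, comes from a solution of the $\onm$-system and one null vector (Theorem \ref{main}). So the number $n-1$ is reduced to $1$. Over any relatively compact subdomain, the net belongs to a Combescure sequence (Corollary \ref{ext}).
\item Relative compactness can be dropped if and only if $n=2$. For all $n\geq3$ and all $k$ there is a complete \ik\ hypersurface $\R^n\to\R^{n+1}$ with at most $n-2$ independent partners (Theorem \ref{rigid}).
\item For an isothermic$_1$ torus with $n\geq 3$, either every partner on the universal cover is homothetic to it, or the cover belongs to a Combescure sequence of complete immersions. A holonomy group decides which (Theorem \ref{dich}).
\item For all $1\leq k\leq n-1$ there is a real analytic \ik\ immersion $T^n\to\R^{n+1}$. It can be chosen to be an embedding if $\max(k,n-k)\leq5\min(k,n-k)+4$ (Theorem \ref{tori}). In particular, compact embedded isothermic hypersurfaces exist in every dimension.
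\end{enumerate}
We do not know whether embedded tori exist outside the range in (4).

Some cases of (1) are known. The case $n=2$ is the theory of the Christoffel transform. For $n=3$, $m=0$, Szewieczek \cite{Sz} showed that every Guichard net has a one-parameter family of dual Guichard nets; see her paper also for the classical work of Guichard, Darboux and Bianchi. A duality for conformally flat hypersurfaces in $\R^4$ is given in \cite{HSUY}. For metrics of constant curvature and definite $J$, the idea of completing a metric field to an orthogonal matrix goes back to Beals and Tenenblat \cite{BT}. The tori in (4) are iterated partial tubes in the sense of Carter and West \cite{CW}. Iterated rotations and tubes were used by Pinkall \cite{Pi} to build Dupin hypersurfaces. The difficulty here is to reach the Guichard condition while keeping the tubes closed and free of singularities.

Section 2 recalls the system and the construction of \cite{DT}. We prove (1) in section 3, (2) and (3) in section 4, and (4) in section 5.

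\section{The $\onm$-system}

We write this instance of Terng's $U/K$-system \cite{Te} in terms of rotation coefficients. Indices $i,j$ run from $1$ to $n$, and $A$ runs from $1$ to $n+m$. Let $\Delta$ be the $(n+m)\times n$ matrix with $\Delta_{ii}=\D x_i$ and all other entries zero. Given an $(n+m)\times n$ matrix function $\beta=(\beta_{Ai})$ with $\beta_{ii}=0$, set
\begin{equation}\label{lax}
\omega=\Delta\beta^T-\beta\Delta^T,\quad
\tau=J\Delta^T\beta J-\beta^T\Delta,\quad
\theta_\lambda=\begin{pmatrix}\omega&\lambda\Delta\\-\lambda J\Delta^T&\tau\end{pmatrix}.
\end{equation}
The matrices $\omega$ and $J\tau$ are skew, and
\begin{equation}\label{tau}
\tau_{ij}=\epsilon_i\epsilon_j\beta_{ij}\,\D x_i-\beta_{ji}\,\D x_j.
\end{equation}
Since $\Delta^T\wedge\Delta=0$ and $\Delta\wedge J\Delta^T=0$, every $\beta$ satisfies
\begin{equation}\label{tors}
\omega\wedge\Delta+\Delta\wedge\tau=0.
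\end{equation}
Hence $\theta_\lambda$ is flat for all $\lambda$ if and only if $\omega$ and $\tau$ are both flat. In that case $\beta$ is a \emph{solution of the $\onm$-system}. To recover the Lax pair of \cite[\S2]{DT}, put $(F,\gamma)=-J\beta^T$ and conjugate $\theta_\lambda$ by $\diag(\I,-J)$.

Fix a base point $x_0\in\Omega$. The next Proposition is the construction of \cite{DT}.

\begin{proposition}\label{con}
Let $\beta$ be a solution on $\Omega$. Let $g_1=(e_1,\ldots,e_{n+m})$, with values in $\rO(n+m)$, and $g_2$ satisfy
\[g_1^{-1}\D g_1=\omega,\qquad g_2^{-1}\D g_2=\tau,\qquad g_2(x_0)=\I.\]
Then there is a matrix function $Y$ with $\D Y=g_1\Delta g_2^{-1}$. For $b\in\R^n$ and $v=g_2^{-1}b$ we have
\[\D(Yb)=\sum_iv_ie_i\,\D x_i,\qquad (v,v)_k=(b,b)_k.\]
If $b$ is null, then $Yb$ is an \ik\ net wherever no $v_i$ vanishes.
\end{proposition}

\begin{proof}
The form $g_1\Delta g_2^{-1}$ is closed by \eqref{tors}, and $g_2$ preserves $(\ ,\ )_k$. The net $Yb$ is principal because $(e_i)_{x_j}=\beta_{ij}e_j$ for $i\neq j$.
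\end{proof}

\section{Isothermic hypersurfaces and submanifolds}

We show that Proposition \ref{con} produces every \ik\ net. We begin with the standard structure equations; part (c) is the computation in \cite[\S3]{DT}.

\begin{lemma}\label{str}
Let $f:\Omega\to\R^{n+m}$ be a principal net, and $e_{n+1},\ldots,e_{n+m}$ a parallel orthonormal normal frame. Then:
\begin{enumerate}
\item[(a)] There is a unique $\beta$ with $\beta_{ii}=0$ and $(e_A)_{x_i}=\beta_{Ai}e_i$ for $A\neq i$. The frame $g_1=(e_1,\ldots,e_{n+m})$ satisfies $g_1^{-1}\D g_1=\omega$.
\item[(b)] The form $\sum v_ie_i\,\D x_i$ is closed if and only if $(v_j)_{x_i}=\beta_{ij}v_i$ for $i\neq j$.
\item[(c)] If this form is closed, $(v,v)_k$ is constant, and the $v_i$ have no zeros, then $\D v+\tau v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\neq i$, the vector $(e_j)_{x_i}$ lies in the span of $e_i,e_j$ and is orthogonal to $e_j$. So it is a multiple of $e_i$. For $A>n$, the vector $(e_A)_{x_i}$ is tangent, and it is orthogonal to each $e_j$ with $j\neq i$. This defines $\beta$. The skew matrices $g_1^{-1}(g_1)_{x_i}$ and $\omega(\partial_{x_i})$ agree outside their $i$th columns, so they are equal.

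Part (b) follows by expanding $(v_je_j)_{x_i}=(v_ie_i)_{x_j}$. For (c), differentiate $(v,v)_k$ in $x_j$, use (b), and divide by $2v_j$. This gives
\[(v_j)_{x_j}=-\epsilon_j\sum_i\epsilon_i\beta_{ji}v_i.\]
By \eqref{tau}, this equation and (b) together say that $\D v+\tau v=0$.
\end{proof}

In \cite{DT}, flatness of $\tau$ is deduced from the existence of $n-1$ independent parallel sections. The special form of its curvature allows us to use only one.

\begin{lemma}\label{flat}
Suppose that $\omega$ is flat and that $\D u+\tau u=0$ for some $u$ whose components have no zeros. Then $\tau$ is flat.
\end{lemma}

\begin{proof}
Let $R=\D\tau+\tau\wedge\tau$. Differentiating \eqref{tors} gives $\D\omega\wedge\Delta=\Delta\wedge\D\tau$. Applying \eqref{tors} twice gives $\omega\wedge\omega\wedge\Delta=\Delta\wedge\tau\wedge\tau$. Therefore
\[\Delta\wedge R=(\D\omega+\omega\wedge\omega)\wedge\Delta=0,\]
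that is, $\D x_i\wedge R_{ij}=0$. As $JR$ is skew, we also have $R_{ii}=0$ and $\D x_j\wedge R_{ij}=0$. So $R_{ij}=r_{ij}\,\D x_i\wedge\D x_j$ for some functions $r_{ij}$. Since $u$ is parallel, $Ru=0$. The $i$th component of this equation is
\[\sum_{j\neq i}r_{ij}u_j\,\D x_i\wedge\D x_j=0.\]
These $2$-forms are linearly independent and $u_j\neq0$, so every $r_{ij}$ with $i\neq j$ vanishes.
\end{proof}

\begin{theorem}\label{main}
Let $m\geq0$, and let $f:\Omega\to\R^{n+m}$ be an \ik\ net with metric field $u$. Define $\beta$ and $g_1$ by Lemma \ref{str}. Then:
\begin{enumerate}
\item[(a)] $\beta$ is a solution of the $\onm$-system on $\Omega$.
\item[(b)] With $g_2$ and $Y$ as in Proposition \ref{con}, $f=Yc$ up to a translation, where $c$ is the null vector $u(x_0)$.
\item[(c)] Up to translations, the partners of $f$ are exactly the maps $Yb$ such that $b$ is null and no component of $g_2^{-1}b$ has a zero in $\Omega$.
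\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{str}, $\omega$ is flat and $\D u+\tau u=0$. So (a) follows from Lemma \ref{flat}. If $\tilde f$ is a partner with metric field $v$, then $\D v+\tau v=0$ by Lemma \ref{str}(c). Hence $v=g_2^{-1}b$ with $b=v(x_0)$, and $\D\tilde f=\D(Yb)$. The converse is Proposition \ref{con}. This proves (c), and (b) is the case $\tilde f=f$.
\end{proof}

\begin{corollary}\label{ext}
Let $1\leq\ell<n$, and let $f_1,\ldots,f_\ell$ be mutual partners on $\Omega$ with linearly independent metric fields. On any relatively compact subdomain of $\Omega$ they extend to a Combescure sequence. If $n=2$, they do so on all of $\Omega$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to $f_1$, and write $f_i=Yc_i$ up to translations. Call a null vector $b$ \emph{good} if no component of $g_2^{-1}b$ vanishes on the subdomain. It is enough to show that the good vectors span $\R^n$, since $c_1,\ldots,c_\ell$ then extend to a basis of good vectors.

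If $n=2$, both components of a non-zero null vector are non-zero. So every non-zero null vector is good, even for $\Omega$ itself.

Let $n\geq3$. Choose a null vector $c'$ with $(c_1,c')_k=1$, and put $W=\{c_1,c'\}^\perp$. For small $w\in W$, the null vector $c_1+w-\frac12(w,w)_kc'$ is good by compactness. Since $W$ is non-zero and non-degenerate, a linear form that vanishes on all these vectors vanishes on $c_1$, $W$ and $c'$. So it is zero.
\end{proof}

The Ribaucour and Lie transforms of \cite[\S5]{DT} are built from a solution and a null vector. By Theorem \ref{main}, they are therefore available for every \ik\ hypersurface.

\section{Global Combescure transforms}

We now ask whether Corollary \ref{ext} holds on the whole domain when $n\geq3$.

\smallskip\noindent{\bf Complete hypersurfaces with only trivial partners}\nopagebreak
\smallskip

\begin{theorem}\label{rigid}
Let $n\geq3$ and $1\leq k\leq n-1$. There is a complete, real analytic, \ik\ hypersurface $f:\R^n\to\R^{n+1}$ each of whose partners is a translate of
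\[x\mapsto\mu f(x_1,x_2,x_3,\mu_4x_4,\ldots,\mu_nx_n)\]
for some non-zero constants $\mu,\mu_4,\ldots,\mu_n$. The metric fields of the partners span a space of dimension at most $n-2$, so $f$ belongs to no Combescure sequence on $\R^n$. If $n=3$ or $2\leq k\leq n-2$, then $f$ can be chosen to cover an embedded $T^3\times\R^{n-3}$.
\end{theorem}

\begin{proof}
We may assume that $k\leq n-k$ and $(\epsilon_1,\epsilon_2,\epsilon_3)=(-1,1,1)$. Choose positive constants $u_4,\ldots,u_n$ so that
\[C:=-\sum_{j\geq4}\epsilon_ju_j^2=
\begin{cases}0,&n=3,\\ 1,&k\geq2,\\ -1,&k=1,\ n\geq4.\end{cases}\]
Let $r=r_2+ir_3=\rho e^{i\alpha}$ be a bounded regular analytic curve with $0<\alpha<\pi/2$ and $\rho^2>C$, of infinite length in both directions. It will be specified below. Parameterise it by $x_1\in\R$ with speed $u_1=\sqrt{\rho^2-C}$, and set
\[f=\big(r_2e^{ix_2},\,r_3e^{ix_3},\,u_4x_4,\ldots,u_nx_n\big)\in\C^2\times\R^{n-3}.\]
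This is a principal net with null metric field $(u_1,r_2,r_3,u_4,\ldots,u_n)^T$. It is complete, because the metric depends only on $x_1$ and $\int u_1\D x_1$ diverges at both ends.

Let $v$ be the metric field of a partner. The only non-zero $\beta_{ij}$ with $i,j\leq n$ are $\beta_{12}=r_2'/u_1$ and $\beta_{13}=r_3'/u_1$. By Lemma \ref{str}(c), $v$ depends only on $x_1$, the components $v_4,\ldots,v_n$ are constant, and $z=v_2+iv_3$ satisfies
\[z'=v_1r'/u_1,\qquad v_1'=\operatorname{Re}(\bar zr')/u_1.\]
Write $z=e^{i\alpha}(\xi+i\eta)$. These equations become
\[\xi'=\alpha'\eta+\frac{\rho'v_1}{u_1},\qquad
\eta'=-\alpha'\xi+\frac{\rho\alpha'v_1}{u_1},\qquad
v_1'=\frac{\rho'\xi+\rho\alpha'\eta}{u_1}.\]
Put $\zeta=\rho v_1-u_1\xi$, $P=\rho\xi-u_1v_1$ and $s=\int\D\alpha/u_1$. Using $u_1'=\rho\rho'/u_1$, we find
\begin{equation}\label{ode}
\eta'=\zeta s',\qquad\zeta'=C\eta s',\qquad P'=0,\qquad C\xi=\rho P+u_1\zeta.
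\end{equation}
Since $v_2$ and $v_3$ have no zeros, $z$ stays in one open quadrant. We choose $r$ so that this forces $\eta=\zeta=0$. Then $(v_1,v_2,v_3)$ is proportional to $(u_1,r_2,r_3)$. The factor is constant because both solve the same linear system, and the Theorem follows.

For $C=0$ and $C=1$, let $r$ run repeatedly round the circle with centre $\frac85e^{i\pi/4}$ and radius $\frac25$. Then $f$ covers an embedded $T^3\times\R^{n-3}$. Since $\partial_\rho(1/u_1)<0$, Stokes' theorem shows that $s$ changes by the same non-zero amount in each circuit.

\smallskip\noindent{\bf Case $C=0$.} Here $u_1=\rho$, the function $\zeta=\rho(v_1-\xi)$ is constant, and $v_1^2=\xi^2+\eta^2$. If $\zeta=0$, then $\eta=0$. If $\zeta\neq0$, then $\eta=\zeta s+\text{const}$ and
\[z=\frac{\rho e^{i\alpha}}{2\zeta}\Big(\eta+\frac{i\zeta}{\rho}\Big)^2.\]
The argument of the squared factor changes by $2\pi$ between the two ends of $\R$, whereas $\alpha$ varies by less than $\pi/2$. So $z$ does not stay in a quadrant.

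\smallskip\noindent{\bf Case $C=1$.} By \eqref{ode}, $\eta\pm\zeta=2a_\pm e^{\pm s}$ for constants $a_\pm$, and
\[z=e^{i\alpha}\big(\rho P+a_+e^s(u_1+i)-a_-e^{-s}(u_1-i)\big).\]
The circle meets the ray $\alpha=\pi/4$ at $\rho=6/5$, where $u_1<1$, and at $\rho=2$, where $u_1>1$. On this ray,
\[\sqrt2\,e^{i\alpha}(u_1\pm i)=(u_1\mp1)+i(u_1\pm1).\]
So if $a_+\neq0$, then $v_2$ changes sign in circuits where $s$ is large. If $a_-\neq0$, then $v_3$ changes sign in circuits where $-s$ is large. Hence $a_+=a_-=0$.

\smallskip\noindent{\bf Case $C=-1$.} Take the curve
\[\alpha=\tfrac\pi4+\tfrac12\sin\sigma,\qquad\rho=(2+\cos\sigma)(1+\sigma^2)^{-1/8},\qquad\sigma\in\R.\]
It is regular, since $\D\rho/\D\sigma\neq0$ where $\cos\sigma=0$. Its length is infinite in both directions, since $\int\rho\,|\D\alpha|$ diverges. As $1/u_1=1-\rho^2/2+O(\rho^4)$, the increment of $s$ over $2\pi N\leq\sigma\leq2\pi(N+1)$ is $-\pi(2\pi N)^{-1/2}+O(1/N)$. Thus $s\to-\infty$, $\rho\to0$ and $u_1\to1$ as $\sigma\to\infty$. By \eqref{ode}, $\eta+i\zeta=ae^{-is}$ for some $a\in\C$, and
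\[z=e^{i\alpha}\big(iae^{-is}+o(1)\big).\]
If $a\neq0$, then $z$ winds infinitely often round the origin. Hence $a=0$.
\end{proof}

These hypersurfaces do not satisfy the hypothesis of \cite{DT} on $\R^n$, even in its form with $n-1$ partners. By Theorem \ref{main} they still come from global solutions.

\smallskip\noindent{\bf The holonomy of an isothermic$_1$ torus}\nopagebreak
\smallskip

Let $n\geq3$ and $J=\diag(1,\ldots,1,-1)$. Let $f:\R^n\to\R^{n+m}$ be an isothermic$_1$ net that is periodic under a lattice $\Lambda$ of rank $n$. Take all $u_i>0$ and $x_0=0$, and use the notation of Theorem \ref{main}. Since $u$ and $\tau$ are periodic,
\[g_2(x+\ell)=g_2(\ell)g_2(x),\qquad g_2(\ell)c=c,\qquad\ell\in\Lambda.\]
Choose a null vector $c'$ with $(c,c')_1=-1$. Then $W=\{c,c'\}^\perp$ is a Euclidean space of dimension $n-2$. Every null vector outside $\R c$ is a multiple of exactly one of the vectors
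\[b(w)=c'+w+\tfrac12|w|^2c,\qquad w\in W.\]
We have $(b(w),c)_1=-1$ and $(b(w),b(w'))_1=-\frac12|w-w'|^2$. So the formula $g_2(\ell)b(w)=b(\ell\cdot w)$ defines an isometric action of $\Lambda$ on $W$.

\begin{theorem}\label{dich}
If $\Lambda$ acts by translations whose vectors span $W$, then every partner of $f$ on $\R^n$ has the form $\mu f+\mathrm{const}$. Otherwise $f$ belongs to a Combescure sequence of complete immersions of $\R^n$.
\end{theorem}

\begin{proof}
Set $v(x,w)=g_2(x)^{-1}b(w)$, so that $v(x+\ell,\ell\cdot w)=v(x,w)$. Let $K$ be a compact fundamental domain containing $0$. On $K$ we have $v(x,w)=\frac12|w|^2u(x)+O(1+|w|)$. Hence there is $M>0$ such that
\begin{equation}\label{far}
v_i(x,w)\geq u_i(x)\qquad\text{for all $i$, }x\in K,\ |w|\geq M.
\end{equation}

Suppose first that $\ell\cdot w=w+t(\ell)$, where $t:\R^n\to W$ is linear and onto. The vector $Ju(x)$ is null and is not a multiple of $u(x)$. So $g_2(x)Ju(x)$ is a multiple of $b(\psi(x))$ for a continuous map $\psi:\R^n\to W$, and $\psi(x+\ell)=\psi(x)+t(\ell)$. In particular $\psi-t$ is bounded.

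Fix $w\in W$ and a linear right inverse $t'$ of $t$. By Brouwer's theorem, the bounded map $y\mapsto w-(\psi-t)(t'y)$ has a fixed point $y$. At $x=t'y$ we have $\psi(x)=w$. There $v(x,w)$ is a multiple of $Ju(x)$, so $v_1v_n<0$. On the other hand, \eqref{far} gives $v_1v_n>0$ at any $x=\ell\in\Lambda$ with $|w-t(\ell)|\geq M$. Hence some component of $v(\cdot,w)$ has a zero. By Theorem \ref{main}(c), the only partners come from multiples of $c$.

In the remaining case, $\Lambda$ preserves a non-empty proper affine subspace $E\subset W$. Indeed, if $\Lambda$ acts by translations, take the span of their vectors. If some $\ell$ is not a translation, take the set on which $|\ell\cdot w-w|$ is least; it is invariant because $\Lambda$ is abelian. The set
\[U=\{w:\dist(w,E)>M+\dist(0,E)\}\]
is open, non-empty and invariant, and $|w|>M$ on $U$. By \eqref{far}, $v_i(x,w)\geq u_i(x)$ for all $x\in\R^n$ and $w\in U$. So $Yb(w)$ is a complete partner for each $w\in U$. These vectors $b(w)$ span $\R^n$, so $n-1$ of them complete $c$ to a basis.
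\end{proof}

The first alternative occurs for $n=3$ by Theorem \ref{rigid}. For the second, see Corollary \ref{last}.

\section{Isothermic tori}

We build tori in spheres, adding one variable at a time. The intermediate tori satisfy a weaker form of the Guichard condition. In this section $f_j$ denotes the $j$th component of $f$.

\begin{definition}
A \emph{weighted torus of type $(p,q)$}, where $p+q=d$, is a real analytic principal net $f:\R^d\to S^{d+1}\subset\R^{d+2}$, periodic in each variable, together with a relation
\begin{equation}\label{wt}
\sum_{i=1}^d\epsilon_iu_i^2=\sum_{j=1}^{d+2}a_jf_j^2.
\end{equation}
Here $p$ of the $\epsilon_i$ equal $1$, the other $q$ equal $-1$, and the $a_j$ are real constants. We call $a_j$ the \emph{level} of the component $f_j$.
\end{definition}

Conformal maps preserve line of curvature co-ordinates and the Guichard condition. So if all levels are zero, stereographic projection from a point off the image gives an isothermic$_q$ torus in $\R^{d+1}$.

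\smallskip\noindent{\bf Two kinds of tube}\nopagebreak
\smallskip

Let $\iota(t):\R^{d+2}\to\R^{d+3}$ be a periodic analytic family of linear isometric embeddings. Suppose that $\iota'(t)y=\kappa_t(y)T(t)$, where $\kappa_t$ is a linear form and $T(t)$ is a unit normal to the image of $\iota(t)$. The map $\hat f(x,t)=\iota(t)f(x)$ satisfies
\[\hat f_{x_i}=\iota f_{x_i},\qquad\hat f_t=\kappa_t(f)T,\qquad\hat f_{x_it}=\kappa_t(f_{x_i})T.\]
So if $\kappa_t(f)$ has no zeros, $\hat f$ is a periodic principal net in $S^{d+2}$. Its metric field consists of the old $u_1,\ldots,u_d$ and $u_{d+1}=\kappa_t(f)$. In the next two Lemmas, $\iota(t)$ is the identity on the components that are not mentioned, and these keep their levels.

\begin{lemma}[Rotation]\label{rot}
Let $g>0$ be a component of level $a$ of a weighted torus of type $(p,q)$. Suppose that $a'-a$ and $a''-a$ are non-zero and have the same sign $\epsilon$. Then $g$ can be replaced by components $g\cos\theta(t)$ and $g\sin\theta(t)$ of levels $a'$ and $a''$. The new weighted torus has type $(p+1,q)$ if $\epsilon=1$, and type $(p,q+1)$ if $\epsilon=-1$. It is embedded if the old one is.
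\end{lemma}

\begin{proof}
Solve $\theta'=(|a'-a|\cos^2\theta+|a''-a|\sin^2\theta)^{1/2}$. Then $e^{i\theta}$ is periodic, $u_{d+1}=g\theta'>0$, and
\[ag^2+\epsilon u_{d+1}^2=a'(g\cos\theta)^2+a''(g\sin\theta)^2.\]
This gives \eqref{wt}. Since $g>0$, the point $\hat f(x,t)$ determines both $f(x)$ and $e^{i\theta(t)}$, so embeddedness is preserved.
\end{proof}

Rotation produces components that change sign. The second kind of tube produces a positive component at a new level. This is what will allow $n$ to be arbitrarily large when $k$ is fixed.

\begin{lemma}[Splitting]\label{split}
Let $g,h>0$ be components of a weighted torus of type $(p,q)$, with levels $-A<-B<0$ respectively. For every $\eta>0$ there are $\delta\in(0,\eta)$ and a weighted torus of type $(p+1,q)$ in which $g,h$ are replaced by two components of level $0$ and one component $\hat h$ of level $-B-\delta$, with $|\hat h-h|<\eta$.
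\end{lemma}

\begin{proof}
For $0<\delta<A-B$, put $D=B+\delta$ and solve the pendulum equation
\[\phi''=-(A-B)\sin\phi\cos\phi,\qquad\phi(0)=0,\quad\phi'(0)=\sqrt\delta.\]
Then $(\phi')^2+(A-B)\sin^2\phi=\delta$. So $\phi$ is periodic, and $\phi\to0$ uniformly as $\delta\to0$. Set
\[\kappa_1=\sqrt A\cos\phi,\quad\kappa_2=-\sqrt B\sin\phi,\quad
y=\tfrac1{\sqrt D}\big(\sqrt A\sin\phi,\ \sqrt B\cos\phi,\ \phi'\big).\]
Then $|y|=1$, $y_1'=\kappa_1y_3$, $y_2'=\kappa_2y_3$ and $y_3'=-\kappa_1y_1-\kappa_2y_2$. Hence the system
\[\iota_1'=\kappa_1T,\qquad\iota_2'=\kappa_2T,\qquad T'=-\kappa_1\iota_1-\kappa_2\iota_2\]
has a solution $G=(\iota_1,\iota_2,T):\R\to\mathrm{SO}(3)$ whose third row is $y$.

Replace $(g,h)$ by $g\iota_1+h\iota_2\in\R^3$. The third component of this vector is $\hat h=y_1g+y_2h$, and $u_{d+1}=\kappa_1g+\kappa_2h$. Expanding the squares gives
\[u_{d+1}^2+D\hat h^2=Ag^2+Bh^2.\]
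So \eqref{wt} holds with $\epsilon_{d+1}=1$ and levels $0,0,-D$. As $\delta\to0$, we have $u_{d+1}\to\sqrt A\,g$ and $\hat h\to h$ uniformly. Thus $u_{d+1}>0$ and $|\hat h-h|<\eta$ for all small $\delta$.

It remains to make $G$ periodic. Over one period of $\phi$, the matrix $G$ is multiplied on the left by a constant rotation. This rotation fixes the third axis, because the third row of $G$ is periodic. The projection of $T$ to the plane orthogonal to that axis never vanishes, and its angular velocity is
\[\frac{(T\times T')_3}{1-y_3^2}=\frac{\kappa_2y_1-\kappa_1y_2}{y_1^2+y_2^2}
=-\frac{\sqrt{ABD}}{B+(A-B)\sin^2\phi}.\]
Substitute $\sqrt{A-B}\,\sin\phi=\sqrt\delta\,\sin\sigma$ and $\phi'=\sqrt\delta\,\cos\sigma$. The angle of the rotation is then $-\Theta(\delta)$, where
\[\Theta(\delta)=\sqrt{AB(B+\delta)}\int_0^{2\pi}
\frac{\D\sigma}{(B+\delta\sin^2\sigma)\sqrt{A-B-\delta\sin^2\sigma}}.\]
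This function is analytic on $(0,A-B)$ and tends to infinity as $\delta\to A-B$. So it is constant on no interval. Hence $\Theta(\delta)/2\pi$ is rational for some arbitrarily small $\delta$, and for these $\delta$ the frame $G$ is periodic.
\end{proof}

\smallskip\noindent{\bf Restoring positivity}\nopagebreak
\smallskip

To iterate the Lemmas we need a supply of positive components. We work with sequences of weighted tori of a fixed type, indexed by $\nu\to\infty$, and discard finitely many terms whenever necessary. The levels and periods may depend on $\nu$. For positive sequences, $s\ll s'$ means $s/s'\to0$. A component $g$ is \emph{steady of size $s$} if $\sup|g/s-1|\to0$. Steady components are positive for large $\nu$.

Suppose that $g$ is steady of size $s'$, and that another component $h$ of the same level satisfies $|h|\leq2s$, where $s\ll s'$. Given any $\sigma$ with $s\ll\sigma\ll s'$, put $\chi=\arcsin(\sigma/s')$ and apply the ambient rotation
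\begin{equation}\label{mix}
(g,h)\mapsto(g\cos\chi-h\sin\chi,\ g\sin\chi+h\cos\chi).
\end{equation}
This preserves \eqref{wt}, because the two levels agree. The two new components are steady, of sizes $s'$ and $\sigma$.

Lemma \ref{rot} followed by \eqref{mix} gives the following operation.

\smallskip\noindent{\it Moves.} Let $g$ be steady of size $s$ and level $a$. Choose target levels $a',a''$, possibly equal, either both above $a$ (an \emph{up move}) or both below $a$ (a \emph{down move}). Each non-zero target must be the level of a steady component of size $\gg s$, called its \emph{reservoir}. The move has these effects:
\begin{enumerate}
\item[(i)] The type increases by $(1,0)$ for an up move, and by $(0,1)$ for a down move. Embeddedness is preserved.
\item[(ii)] The component $g$ is replaced by two components, of levels $a'$ and $a''$.
\item[(iii)] Each new component of non-zero level is steady. Its size can be any $\sigma$ with $s\ll\sigma\ll s'$, where $s'$ is the size of its reservoir. The reservoirs remain steady, with unchanged sizes.
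\end{enumerate}
We say that the move with $a'=a''=0$ \emph{removes} $g$.

\smallskip\noindent{\bf Construction of the tori}\nopagebreak
\smallskip

\begin{theorem}\label{tori}
For all $1\leq k\leq n-1$ there is a real analytic \ik\ immersion $\R^n\to\R^{n+1}$ that is periodic in each variable. If
\[\max(k,n-k)\leq5\min(k,n-k)+4,\]
it can be chosen to induce an embedding of the $n$-torus.
\end{theorem}

\begin{proof}
For all $p\geq q\geq1$ we must find a weighted torus of type $(p,q)$ with all levels zero, and it must be embedded if $p\leq5q+4$.

Fix levels $a_1,a_2,a_3$ with $a_3\neq0$. Take the circle of radius $\nu^{-3}$ in $S^2$ whose centre is the unit vector in the direction of $(\nu^{-2},\nu^{-1},1)$. On this circle $\sum a_jf_j^2\to a_3$, so we can parameterise it with speed $|\sum a_jf_j^2|^{1/2}$. This gives an embedded weighted torus of dimension one, in which $\epsilon_1$ is the sign of $a_3$. It has the following property:
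\begin{itemize}
\item[$(*)$] The components $f_1,f_2,f_3$ are steady, of sizes $s_1\ll s_2\ll s_3$, and all other components have level $0$.
\end{itemize}

From any sequence with property $(*)$ we reach level zero as follows. Use $f_2$ and $f_3$ as reservoirs. Apply a move to $f_1$, then to each steady component that this creates, and so on, always choosing the new sizes $\ll s_2$. The process is described by a finite rooted tree. Its root is $f_1$, and the children of a vertex are the components of non-zero level created by its move. So each vertex has at most two children, and the leaves are the components that get removed. At the end remove $f_2$ and $f_3$, and fix a large $\nu$. All levels are then zero.

\smallskip\noindent{\bf Case 1: $q\leq p\leq2q$.} For the types $(1,1)$ and $(2,1)$, take $(a_1,a_2,a_3)=(0,0,1)$ and $(0,-1,1)$ respectively, and remove the components of non-zero level.

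For $q\geq2$, take $(a_1,a_2,a_3)=(1,-1,1)$. The circle and the removal of the reservoirs together contribute $(2,1)$ to the type. Vertices of level $1$ make down moves, with targets in $\{-1,0\}$. Vertices of level $-1$ make up moves, with targets in $\{0,1\}$. Begin with a path from the root in which $q-1$ vertices of level $1$ alternate with $q-2$ vertices of level $-1$. This gives type $(q,q)$. The vertices of level $1$ have room for $q$ further leaves of level $-1$, and each such leaf raises $p$ by one. So we obtain embedded tori for $q\leq p\leq2q$.

\smallskip\noindent{\bf Case 2: $2q+1\leq p\leq5q+4$.} Take $a_1<a_2<a_3<0$. The circle and the removal of the reservoirs again contribute $(2,1)$. Call a vertex a \emph{fork} if it has level $a_3$ and makes the down move with both targets $a_2$. Our trees will have $q-1$ forks, and all other vertices will make up moves.

Arrange the forks in a chain. The first is a child of the root, and each later fork is a child of one of the two children of the preceding fork. (If $q=1$, the tree is just the root.) There are $2q-1$ vertices other than forks, so the type is $(2q+1,q)$.

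Now enlarge the tree one vertex at a time; each step raises $p$ by one. First insert a vertex of level $a_2$ directly after the root. Next give the root a second child of level $a_2$. There are now $2q$ vertices of level $a_2$, and they have room for $4q-(q-1)=3q+1$ leaves of level $a_3$. So we obtain embedded tori for $2q+1\leq p\leq5q+4$.

\smallskip\noindent{\bf Case 3: $p>5q+4$.} Suppose that $(*)$ holds with $a_1<a_2<a_3<0$. Apply to $f_1$ the up move with targets $a_2,a_3$. It creates steady components $g$ of level $a_2$ and $h$ of level $a_3$. Choose the size of $h$ to be $\sigma=\sqrt{s_2s_3}$.

For each $\nu$, apply Lemma \ref{split} to $g,h$ with $\eta=\min(a_3-a_2,\ \sigma/\nu)$. The components of non-zero level are now $f_2,\hat h,f_3$. They are steady, with sizes and levels
\[s_2\ll\sigma\ll s_3,\qquad a_2<a_3-\delta<a_3<0.\]
So $(*)$ holds again with three increasing negative levels, and the type has increased by $(2,0)$.

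Start from the circle of Case 2, repeat this step $r$ times, and finish with one of the first two trees of Case 2. This gives the types $(2q+1+2r,q)$ and $(2q+2+2r,q)$ for every $r\geq0$, which completes the proof.
\end{proof}

By Theorem \ref{main}, each of these tori comes from a solution of the $\oni$-system that is periodic in all $n$ variables. For $k=1$ we can also keep an entire Combescure sequence free of singularities.

\begin{corollary}\label{last}
For each $n\geq5$ there is a Combescure sequence of complete isothermic$_1$ hypersurfaces $\R^n\to\R^{n+1}$ whose first member covers an immersed torus.
\end{corollary}

\begin{proof}
The construction of type $(n-1,1)$ includes at least three removals, namely those of a leaf and of the two reservoirs. Translation in the variable added by a removal acts on the torus by rotating one co-ordinate plane of $\R^{n+2}$. Since $n+2>6$, there is a point of $S^{n+1}$ orthogonal to these three planes. It is not on the torus, because the removed components were positive.

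Project stereographically from this point. The resulting metric field is independent of the three variables. For each such variable $x_i$ we have $\beta_{ij}=(u_j)_{x_i}/u_i=0$ for all $j\neq i$, and hence $\tau(\partial_{x_i})=0$ by \eqref{tau}. So three of the $n$ generators of the period lattice act trivially on $W$. As $\dim W=n-2$, the second alternative of Theorem \ref{dich} holds.
\end{proof}

\end{document}
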